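# The Capacity of Quantum Private Information Retrieval from Colluding Servers, and the Role of the Storage Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantum private information retrieval (QPIR), a user downloads quantum systems from $n$ entangled servers in order to recover one of $m$ classical files, and no $t$ servers may learn which one. The capacity is known when the other files must also be hidden from the user. Without this requirement, Song and Hayashi left it open for $t>n/2$. In this paper, the problem is solved for replicated storage and all $n$, $t$ and $m$. For $t>n/2$ the capacity is

$$\frac{n-t}{n}+\frac tn\cdot\frac{1}{1+r+\dots+r^{m-1}},\qquad r=\frac{2t-n}{t}.$$

It is attained without error, and the converse allows arbitrary entanglement and quantum operations. It is further shown that maximum distance separable (MDS) storage codes with equal parameters are not interchangeable in QPIR. Among schemes whose quantum operations are selected by classical replies much shorter than the database, a $[2k,k]$-MDS code over a prime field supports rates approaching one if and only if it is self-dual up to scaling. The proof rests on a new inequality for the von Neumann entropy.

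## I. Introduction

Private information retrieval (PIR) goes back to Chor *et al.* [1]. A user wants one of $m$ files held by $n$ servers and must hide its index from every coalition of $t$ servers. If the user must also learn nothing about the other files, the problem is called *symmetric*. The capacity is the best ratio of file size to download size. Put

$$\varphi_m(x)=(1+x+\dots+x^{m-1})^{-1}.$$

Sun and Jafar [2] proved that the capacity for replicated storage is $\varphi_m(t/n)$. Banawan and Ulukus [3] proved that, without collusion, it is $\varphi_m(k/n)$ for every $[n,k]$-MDS storage code.

Song and Hayashi [4]–[6] studied the quantum version, in which the servers share entanglement and respond to classical queries with quantum systems. For replicated storage they showed that the symmetric capacity is $\min\{1,2(n-t)/n\}$ [6]. Allaix, Holzbaur, Pllaha and Hollanti [7] gave the first scheme for coded storage, valid for every MDS code with $t=n-k$, and asked for the capacity with coded and colluding servers. The rate $\min\{1,2(n-k-t+1)/n\}$ was later reached for generalized Reed–Solomon (GRS) codes [8]. It was shown there to be optimal within two classes of schemes, and among all schemes when $t=1$ and $m\to\infty$.

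These results leave two questions open. The first is the quantum counterpart of the Sun–Jafar theorem. For $t>n/2$ the symmetric quantum capacity can be smaller than the classical capacity: for $(n,t,m)=(4,3,2)$ they are $1/2$ and $4/7$ [6]. Finding the QPIR capacity in this range is posed as an open problem in [5]. The second question is whether the restriction to GRS codes in [8] is needed.

**Table I.** Capacities with $m$ files. Bold references are results of this paper. The bound in the last row concerns prime fields and schemes with short classical replies.

| Storage | PIR | Symmetric QPIR | QPIR |
|---|---|---|---|
| Replicated, $t\le n/2$ | $\varphi_m(t/n)$ [2] | $1$ [6] | $1$ [6] |
| Replicated, $t>n/2$ | $\varphi_m(t/n)$ [2] | $2(n-t)/n$ [6] | $\frac{n-t}n+\frac tn\varphi_m(\frac{2t-n}t)$, **Thm. 1** |
| $[2k,k]$ GRS, $t=1$ | $\varphi_m(1/2)$ [3] | $1$ [8] | $1$ [8] |
| $[2k,k]$ MDS, not self-dual up to scaling, $t=1$ | $\varphi_m(1/2)$ [3] | – | $<1$, **Thm. 3** |

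### A. Contributions

Theorem 1 answers the first question completely. The optimal scheme uses the shared state as two classical channels of unequal size. The smaller channel delivers file symbols at rate one. The larger one carries a scheme with the block structure of [2], whose interference codes are adapted to the kernel of the channel. The converse combines concavity of the entropy in the number of servers with the Araki–Lieb inequality. For $(4,3,2)$ the capacity is $7/10$.

Theorem 3 addresses the second question. It gives a bound for all schemes that depends on the algebra of the storage code. The bound excludes rates close to one for almost all $[2k,k]$-MDS codes over large prime fields with $k\ge3$, provided that the classical replies selecting the servers' operations total at most a quarter of one server's content. The schemes of [4]–[8] meet this condition when $m$ is large. We have not been able to remove it. The main tool is an entropy inequality (Theorem 2), derived from Manners' polynomial bound [9] for the true complexity problem of Gowers and Wolf [10].

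## II. Basics on PIR and Quantum Information

### A. Notation

We write $[n]=\{1,\dots,n\}$, and $\mathbb F_q$ for the field with $q$ elements. Logarithms are binary. A set used as an index denotes the corresponding tuple. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

### B. Linear Codes and Distributed Data Storage

The files $X=(X^1,\dots,X^m)$, $m\ge2$, are independent and uniform in $\mathbb F_q^{\beta\times k}$. Each has $F=\beta k\log q$ bits. Let $\mathcal C$ be an $[n,k]$ code whose generator matrix has columns $g_1,\dots,g_n$. Server $s$ stores $Y_s=(Y_s^1,\dots,Y^m_s)$, where $Y_s^i=X^ig_s$. If $\mathcal C$ is MDS, then the contents of any $k$ servers are independent and determine $X$, and the dual code $\mathcal C^\perp$ is MDS as well. Replication is the case $k=1$.

### C. Quantum Information

All quantum systems are finite dimensional. Entropy and mutual information, classical or quantum, are denoted by $H$ and $I$. We use strong subadditivity, data processing, typical subspaces and the Araki–Lieb inequality $H(A)\le H(B)+H(AB)$. We also use the bounds $|H(A|B)|\le\log\dim A$ and $I(A;C|B)\le2\log\dim A$. See [11] for background.

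For $\xi,\zeta\in\mathbb F_q$, the Weyl operator acts by $\mathbf W(\xi,\zeta)|v\rangle=\psi(\zeta v)|v+\xi\rangle$, where $\psi$ is a fixed nontrivial additive character. The following protocol is an instance of the stabilizer construction of [6], known as the $N$-sum box [12].

*Two-coset transmission protocol.* Let $\mathcal D\subseteq\mathbb F_q^n$ be a linear code.

1. The servers share the state $|\mathcal D|^{-1/2}\sum_{v\in\mathcal D}|v\rangle$, one qudit each.
2. Server $s$ applies $\mathbf W(\xi_s,\zeta_s)$ and sends its qudit to the user.
3. The user measures and obtains the *shift* $\xi$ modulo $\mathcal D$ and the *phase* $\zeta$ modulo $\mathcal D^\perp$.

The last step is possible because the received state depends, up to a scalar, only on the two cosets, and different pairs of cosets give orthogonal states. We call one use of this protocol a *round*.

### D. Private Information Retrieval

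In a general QPIR scheme, the servers hold systems $E_1,\dots,E_n$ in a state $\Psi$ that is independent of files and queries. We may assume that $\Psi$ is pure, by giving a purifying system to one server, which ignores it.

A user who wants file $K$ draws classical queries $Q=(Q_1,\dots,Q_n)$ independently of $X$. Server $s$ computes a classical *reply* $B_s$ as a function of $(Q_s,Y_s)$. It applies to $E_s$ an arbitrary quantum channel determined by $(Q_s,B_s)$ and sends the output $A_s$. Introducing $B_s$ loses no generality, since $B_s=Y_s$ is allowed. The dimension of $A_s$ may depend on $Q_s$. The user measures $A=A_{[n]}$, knowing $K$ and $Q$.

**Definition 1 (Correctness).** A scheme has error $\varepsilon\le1/2$ if, for every $K$, the user outputs $X^K$ with probability at least $1-\varepsilon$.

**Definition 2 (Privacy with $t$-collusion).** For every $\mathcal T\subseteq[n]$ with $|\mathcal T|\le t$, the distribution of $Q_{\mathcal T}$ does not depend on $K$. We always assume $t\ge1$.

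**Definition 3 (Rate and capacity).** Let $D_s=\mathbb E\log\dim A_s$ and $D=\sum_sD_s$. The rate is $F/D$. The capacity is the supremum of the limiting rates of sequences of private schemes with $\varepsilon\to0$.

By privacy, $D_s$ does not depend on $K$. Fano's inequality and data processing give

$$I(X^K;A|Q)\ge F':=(1-\varepsilon)F-h_2(\varepsilon),\tag{1}$$

where $h_2$ is the binary entropy. Since $F\ge1$, we have $F'/F\to1$ as $\varepsilon\to0$. The left side of (1) is at most $D$, so the capacity is at most one.

## III. Three-Server QPIR Example with 2-Collusion

Let three servers replicate two files of seven bits. Take $\mathcal D$ to be the binary even-weight code, so that $\mathcal D^\perp=\{000,111\}$. We use three rounds. Suppose that $K=1$.

In each round the shift reveals $\xi_1+\xi_2+\xi_3$. The user splits a unit vector into three random additive shares, and each server takes for $\xi_s$ the inner product of its share with the data. This retrieves three bits privately.

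The phases carry the other four bits. The user chooses linear maps that encode the last four bits of file 1 as $(\alpha,\alpha')\in\mathbb F_2^3\times\mathbb F_2^3$ and those of file 2 as $(\gamma,\gamma')$. Each server is told only its own coordinates of these maps. The phases in the three rounds are

$$\alpha,\qquad\gamma,\qquad\alpha'+\gamma'.$$

The first map is uniformly random subject to being bijective modulo $\mathcal D^\perp$. The second is a uniformly random map into

$$U=\{(\gamma,\gamma'):\gamma'\equiv\pi\gamma \bmod \mathcal D^\perp\},$$

subject to being onto $U$ modulo $\mathcal D^\perp$. Here $\pi$ is the cyclic shift of coordinates.

Working modulo $\mathcal D^\perp$, the user computes $\gamma'$ from $\gamma$, obtains $(\alpha,\alpha')$, and decodes. The four-dimensional space $U$ projects bijectively onto the coordinates of any two servers. As in Lemma 3 below, this gives both maps the same distribution in the view of those servers.

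The user retrieves seven bits from nine qubits. The rate $7/9$ exceeds both the symmetric quantum capacity $2/3$ and the classical capacity $3/5$.

## IV. Replicated QPIR with $t$-Collusion

In this section $k=1$ and $t>n/2$. We put

$$u=n-t,\qquad w=2t-n=t-u,\qquad r=w/t.$$

### A. A QPIR Scheme

Assume $t<n$. Fix a prime power $q>\binom nt+1$ and an $[n,t]$-MDS code $\mathcal D$ over $\mathbb F_q$. Then $\mathcal D^\perp$ is an $[n,u]$-MDS code. Since $u<t$, its restriction to any $t$ coordinates is injective.

For every nonempty $J\subseteq[m]$ we reserve a block $\mathcal B_J$ of $u^{|J|-1}w^{m-|J|}$ rounds. The total number of rounds is

$$N=\frac{t^m-w^m}{u}=t^{m-1}(1+r+\dots+r^{m-1}).\tag{2}$$

File $i$ will contribute to the phases of the rounds in $\mathcal R_i=\bigcup_{J\ni i}\mathcal B_J$, of which there are $t^{m-1}$. For nonempty $J$ with $K\notin J$, let $\mathcal B_J^+=\mathcal B_J\cup\mathcal B_{J\cup\{K\}}$. Then

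$$w|\mathcal B_J^+|=t|\mathcal B_J|.\tag{3}$$

For $i\ne K$, the sets $\mathcal B_J^+$ with $i\in J$ partition $\mathcal R_i$.

For a set $\mathcal R$ of rounds, a vector in $(\mathbb F_q^n)^{\mathcal R}$ has one entry per server and round. Reduction modulo $\mathcal D^\perp$ is done round by round.

**Lemma 1.** *For every nonempty $J$ with $K\notin J$ there is a subspace $U_J$ of $(\mathbb F_q^n)^{\mathcal B_J^+}$ that contains $(\mathcal D^\perp)^{\mathcal B_J^+}$ and has the following properties.*

*(a) For every set $\mathcal T$ of $t$ servers, restriction to $\mathcal T$ maps $U_J$ bijectively onto $(\mathbb F_q^{\mathcal T})^{\mathcal B_J^+}$.*

*(b) Modulo $\mathcal D^\perp$, a vector of $U_J$ is determined by its part in $\mathcal B_J$.*

*Proof.* Consider the natural surjections from $(\mathbb F_q^n/\mathcal D^\perp)^{\mathcal B_J^+}$ onto the spaces $(\mathbb F_q^{\mathcal T}/\mathcal D^\perp|_{\mathcal T})^{\mathcal B_J^+}$ and onto $(\mathbb F_q^n/\mathcal D^\perp)^{\mathcal B_J}$. By (3), their $\binom nt+1$ kernels have the same dimension. A vector space over $\mathbb F_q$ is not a union of fewer than $q$ proper subspaces, so a common complement of the kernels can be built one vector at a time.

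Let $U_J$ be the preimage of this complement. Then (b) holds. Restriction to $\mathcal T$ is bijective both from $(\mathcal D^\perp)^{\mathcal B_J^+}$ to its image and on the corresponding quotients, which gives (a). ∎

**Preparation Step.** The servers share $N$ copies of the state associated with $\mathcal D$. Each file consists of a shift part $x^i_{\rm sh}\in\mathbb F_q^{uN}$ and a phase part $x^i_{\rm ph}\in\mathbb F_q^{t^m}$. The symbols of a shift part are labeled by the pairs (round, $s$) with $s\in[u]$.

File $K$ is retrieved as follows. All random choices are independent.

1. For every round and every symbol of every shift part, the user draws a uniform codeword of $\mathcal D$ as a coefficient vector. If the symbol belongs to file $K$ and has the label (this round, $s$), the user adds the $s$-th unit vector.
2. For every $i$, the user draws a matrix $\mathbf Q^i$ with $t^m$ rows in $(\mathbb F_q^n)^{\mathcal R_i}$.
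   - The matrix $\mathbf Q^K$ is uniform subject to its rows forming a basis of $(\mathbb F_q^n/\mathcal D^\perp)^{\mathcal R_K}$. This space has dimension $t^m$.
   - For $i\ne K$, the matrix $\mathbf Q^i$ is uniform subject to its rows lying in $\bigoplus_{J\ni i,\,J\not\ni K}U_J$ and spanning this space modulo $\mathcal D^\perp$.
3. Each server receives its own coordinates of all these vectors and matrices.
4. In each round, let $\xi$ be the sum of the shift symbols multiplied by their coefficient vectors. Let $\zeta$ be the part of $\sum_ix^i_{\rm ph}\mathbf Q^i$ in that round, where the $i$-th term is zero outside $\mathcal R_i$. Server $s$ computes $\xi_s$ and $\zeta_s$.
5. The servers run the two-coset transmission protocol in every round.

### B. Properties of the QPIR Scheme

**Lemma 2.** *The scheme has zero error and rate $\frac un+\frac tn\varphi_m(r)$.*

*Proof.* In each round, $\xi$ is congruent modulo $\mathcal D$ to a vector with $u$ desired symbols in its first $u$ positions and zeros elsewhere. As $\mathcal D$ has minimum distance $u+1$, the coset determines these symbols. Hence the user obtains $x^K_{\rm sh}$.

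The phases in $\mathcal B_{\{K\}}$ involve only file $K$. On $\mathcal B_J^+$, the total contribution of the other files is a vector of $U_J$. File $K$ does not appear in $\mathcal B_J$, so there the user sees this vector modulo $\mathcal D^\perp$. By Lemma 1(b), the user can cancel it in $\mathcal B_{J\cup\{K\}}$. This yields $x^K_{\rm ph}\mathbf Q^K$ modulo $\mathcal D^\perp$, and therefore $x^K_{\rm ph}$.

The rate is $(uN+t^m)/(nN)$, which has the stated value by (2). ∎

**Lemma 3.** *The scheme protects against $t$-collusion.*

*Proof.* Let $|\mathcal T|=t$. Since $\mathcal D$ is MDS of dimension $t$, the coefficient vectors of Step 1 are uniform on $\mathcal T$. We show that, for every $i$, the restriction $\mathbf Q^i|_{\mathcal T}$ is uniform among the matrices whose $t^m$ rows span

$$(\mathbb F_q^{\mathcal T}/\mathcal D^\perp|_{\mathcal T})^{\mathcal R_i}.\tag{4}$$

This distribution does not involve $K$, so privacy then follows from independence. For $i\ne K$ the claim follows from Lemma 1(a).

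For $i=K$, choose a linear map $\ell$ with $\ell(v_{\mathcal T})=v_{[n]\setminus\mathcal T}$ for all $v\in\mathcal D^\perp$. The map

$$v\mapsto\big(v_{\mathcal T}+\mathcal D^\perp|_{\mathcal T},\ v_{[n]\setminus\mathcal T}-\ell(v_{\mathcal T})\big)$$

is surjective with kernel $\mathcal D^\perp$. Apply it in every round to an unconditioned uniform matrix. The result is a square matrix $[\mathbf M_1\ \mathbf M_2]$, where $\mathbf M_1$ is determined by the restriction to $\mathcal T$, and $\mathbf M_2$ is uniform and independent of that restriction.

Given the restriction, the probability that $[\mathbf M_1\ \mathbf M_2]$ is invertible is a positive constant if $\mathbf M_1$ has full column rank, and zero otherwise. Full column rank means that the rows span (4). Conditioning on invertibility proves the claim. ∎

### C. The Converse and the Capacity

**Lemma 4.** *For $n/2<t\le n$, every scheme that protects against $t$-collusion satisfies*

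$$F'\le\Big(\frac un+\frac tn\varphi_m(r)\Big)D.$$

*Proof.* For $0\le i\le m$ and $0\le a\le n$, let $G_i^K(a)$ be the average of $H(A_{\mathcal S}|X^{[i]}Q)$ over all sets $\mathcal S$ of $a$ servers, when file $K$ is requested. Put $z_K=G_m^K(n)\ge0$, and number the files so that $z_1$ is the largest of these numbers. We use five facts.

(i) The function $G_i^K$ is concave in $a$. This is strong subadditivity, averaged over the sets of servers.

(ii) For $a\le t$, the value $G_i^K(a)$ does not depend on $K$. Indeed, given $Q$, the joint state of $X$ and $A_{\mathcal S}$ depends only on $Q_{\mathcal S}$, and Definition 2 applies. We drop the superscript in this range.

(iii) The difference $G_i^K(a)-G_m^K(a)$ is the average of $I(X;A_{\mathcal S}|X^{[i]}Q)$. It is therefore nonnegative and nondecreasing in $a$.

(iv) We have $G_{i-1}^i(n)\ge F'+G_i^i(n)$, by (1) and the independence of the files.

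(v) We have $G_m(t)\le G_m(u)+z_K$ for every $K$. This is the Araki–Lieb inequality for a set of $t$ servers and its complement.

Let $f_i=G_i(t)-G_m(t)$, so that $f_m=0$. By (iii) and (iv),

$$G_{i-1}^i(n)\ge F'+f_i+z_i\qquad(i\in[m]).\tag{5}$$

Observe that $t=(1-r)u+rn$. For $i\in[m-1]$, facts (i)–(iii) and (5) give

$$G_i(t)\ge(1-r)G_i(u)+rG_i^{i+1}(n)\ge(1-r)G_m(u)+r(F'+f_{i+1}+z_{i+1}).$$

Subtracting (v) with $K=i+1$, we obtain

$$f_i\ge r\big(F'-G_m(u)+f_{i+1}\big)-(1-r)z_{i+1}.$$

Now $G_m(u)\le uD/n$ and $z_{i+1}\le z_1$, so

$$f_i+z_1\ge r\Big(F'-\frac{uD}n\Big)+r(f_{i+1}+z_1).$$

Iterating from $f_m+z_1\ge0$ gives

$$f_1+z_1\ge(r+\dots+r^{m-1})\Big(F'-\frac{uD}n\Big).$$

Finally, (5) with $i=1$ gives $D\ge G_0^1(n)\ge F'+f_1+z_1$. Hence

$$\frac{tD}n=D-\frac{uD}n\ge(1+r+\dots+r^{m-1})\Big(F'-\frac{uD}n\Big),$$

which is the claim. ∎

**Theorem 1.** *The capacity of QPIR from $n$ replicated servers with $m$ files and $t$-collusion is*

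$$C=\begin{cases}1,&t\le n/2,\\[4pt] \dfrac{n-t}n+\dfrac tn\,\varphi_m\Big(\dfrac{2t-n}t\Big),&n/2<t\le n.\end{cases}$$

*It is attained by a scheme with zero error.*

*Proof.* The case $t\le n/2$ is due to Song and Hayashi [6]. For $n/2<t<n$, combine Lemmas 2–4. For $t=n$, Lemma 4 gives the bound $1/m$, which is attained by downloading every file. ∎

**Remark 1.** For $n/2<t<n$, the capacity can be written as

$$C=\frac{n-t}n\Big(2+\frac{r^m}{1-r^m}\Big).$$

The second term is exactly the loss in rate caused by requiring symmetry. Since $r<t/n$, the capacity also exceeds the classical value $\varphi_m(t/n)$, as was expected in [5].

## V. QPIR from Databases Encoded with $[2k,k]$-MDS Codes

In this section $q=p$ is prime and $t=1$. A code $\mathcal C$ is *self-dual up to scaling* if $\mathcal C^\perp=\{(\lambda_sv_s)_s:v\in\mathcal C\}$ for some nonzero $\lambda_1,\dots,\lambda_n$. It has *independent squares* if the matrices $g_sg_s^{\mathsf T}$ are linearly independent. Equivalently, the coordinatewise products of pairs of codewords span $\mathbb F_p^n$.

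**Lemma 5.** *A $[2k,k]$-MDS code is self-dual up to scaling if and only if it does not have independent squares.*

*Proof.* The relation $\sum_s\lambda_sg_sg_s^{\mathsf T}=0$ says that scaling by $\lambda$ maps $\mathcal C$ into $\mathcal C^\perp$. It remains to exclude that $\lambda_s=0\ne\lambda_{s'}$ for some $s,s'$. In that case, take a codeword of weight $k+1$ whose support contains $s$ and $s'$. Its image is a nonzero dual codeword of weight at most $k$, which is impossible. ∎

Every $[2k,k]$ GRS code is self-dual up to scaling. In contrast, for $p\ge11$ the matrix

$$\begin{bmatrix}1&0&0&1&1&1\\0&1&0&1&2&3\\0&0&1&1&3&2\end{bmatrix}$$

generates an MDS code with independent squares. Indeed, the pairwise products of the entries in its last three columns form a matrix of determinant $\pm7$.

For every $k\ge3$ this behavior is typical. The unit vectors and their pairwise sums give $k(k+1)/2\ge2k$ independent squares, so some maximal minor of the matrix of squares is a nonzero polynomial in the entries of the $g_s$. By the Schwartz–Zippel lemma, a random generator matrix gives an MDS code with independent squares with probability $1-O_k(1/p)$.

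Let $\mathcal G$ be a finite vector space over $\mathbb F_p$. A *uniform codeword over* $\mathcal G$ is a tuple $(Z_1,\dots,Z_n)$ with $Z_s=\sum_i(g_s)_ix_i$, where $x$ is uniform in $\mathcal G^k$.

**Theorem 2.** *Let $\mathcal C$ be an $[n,k]$ code over $\mathbb F_p$ with independent squares. There is $c>0$, depending only on $\mathcal C$, with the following property. Let $Z$ be a uniform codeword over any $\mathcal G$, let $\Psi$ be a pure state on $E_{[n]}$, and let $\mathcal N_s^z$, $z\in\mathcal G$, be channels from $E_s$ to $A_s$. For $j\in[n]$ put*

$$\rho=\mathbb E\Big(\bigotimes_s\mathcal N_s^{Z_s}\Big)(\Psi),\qquad\sigma=\mathbb E\big(\mathcal N_j^{Z_j}\otimes\mathrm{id}\big)(\Psi).$$

*Then $H(\rho)\ge c\,H(A_j|E_{[n]\setminus\{j\}})_\sigma$.*

The proof is in the Appendix. In QPIR, $H(\rho)$ measures the part of the download lost to interference, and the conditional entropy is positive when server $j$ gains from superdense coding.

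Let $b=\sum_sH(B_s|Q_s)$ be the total length of the classical replies. By privacy, it does not depend on $K$.

**Theorem 3.** *Let $\mathcal C$ be an $[n,k]$-MDS code over $\mathbb F_p$ with $n=2k$.*

*(a) If $\mathcal C$ is self-dual up to scaling, then for every $m$ there is a scheme with zero error, rate one and $b\le2F$.*

*(b) Otherwise there is $\gamma>0$, depending only on $\mathcal C$, such that every scheme satisfies*

$$F'\le D-\gamma\Big(D-\frac{nb}m\Big).\tag{6}$$

*In particular, schemes with vanishing error and $b\le mF/(2n)$ have limiting rate at most $1-\gamma/2$.*

*Proof.* Part (a) follows the construction of [8]. Take $\mathcal D=\mathcal C$ and scale the phases by $\lambda$. One round then delivers two vectors modulo $\mathcal C$. Let $\beta=2$. The user sends the same uniform vector of $\mathbb F_p^m$ to all servers, adding the $K$-th unit vector for the first $k$ servers. For each of the two stripes, the inner products of the queries with the stored symbols form a codeword plus $k$ desired symbols in the first $k$ positions. The coset determines these symbols, and hence the stripe.

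For (b), let $\delta_s=I(Y_s^K;B_s|Q_s)$. The distribution of $(Q_s,Y_s,B_s)$ does not depend on the request, and the files are independent. Hence the sum of $\delta_s$ over all $K$ is at most $H(B_s|Q_s)$. Fix $K$ with $\sum_s\delta_s\le b/m$.

For a server $j$, let $R=E_{[n]\setminus\{j\}}$. Quantities involving $R$ refer to the state in which only server $j$ has acted. Put $h_j=H(A_j|RX^KQ)$. Given $X^K$ and $Q$, the other files form a uniform codeword over $\mathbb F_p^{\beta(m-1)}$, and each server's channel depends only on its own coordinate. Averaging Theorem 2 and using (1), we get

$$c\,h_j\le H(A|X^KQ)\le D-F'.\tag{7}$$

Split the other servers into a set $\mathcal I$ of size $k$ and a set $\mathcal J$ of size $k-1$. By (1) and the chain rule,

$$F'\le I(X^K;B_{\mathcal I}|Q)+I(X^K;A_{\mathcal I}A_j|B_{\mathcal I}Q)+2\sum_{s\in\mathcal J}D_s.$$

The first term equals $\sum_{s\in\mathcal I}\delta_s$, because the servers in $\mathcal I$ have independent contents and $Y^K_{\mathcal I}$ determines $X^K$. Given $B_{\mathcal I}$ and $Q$, the system $A_{\mathcal I}$ arises from $R$ through a fixed channel. The second term is therefore at most

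$$\begin{aligned}I(X^K;A_jR|B_{\mathcal I}Q)&\le I(X;A_jR|Q)\\&=I(X^K;A_jR|Q)+h_j-H(A_j|RXQ)\\&\le\delta_j+h_j+D_j.\end{aligned}$$

Here we used that $R$ is independent of $(X,Q)$, and that, given $Q$, the state of $A_jR$ depends on $X$ only through $B_j$. Together with (7), this gives

$$F'\le\frac bm+\frac{D-F'}c+D_j+2\sum_{s\in\mathcal J}D_s.$$

Averaged over $j$ and $\mathcal J$, the last two terms equal $D-D/n$. Rearranging yields (6) with $\gamma=c/(n(1+c))$. If $b\le mF/(2n)$, the limiting rate is at most $(1-\gamma)/(1-\gamma/2)\le1-\gamma/2$. ∎

**Remark 2.** Each server stores $2mF/n$ bits, so the condition on $b$ allows replies that grow linearly with the database. The schemes of [4]–[8] have $b\le2D$ for every $m$. No linearity or stabilizer structure is assumed in (6).

## VI. Conclusions and Future Work

The capacity of QPIR from replicated servers was determined for every number of files and every level of collusion. For coded storage, it was shown that schemes with short classical replies distinguish between MDS codes that have the same classical capacity.

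The capacity for coded and colluding servers with finitely many files remains open, as it does classically. It would also be interesting to remove the term involving $b$ from (6), and to extend Theorem 2 to fields that are not prime. The constant $c$ given by our proof is very small, and we do not know its best value.

## Appendix: Proof of Theorem 2

Throughout, $\mathcal C$ has independent squares and $Z$ is a uniform codeword over $\mathcal G$. For a function $W$ on $\mathcal G$ and a character $\chi$, let $\widehat W(\chi)=\mathbb E_z\chi(z)W(z)$.

### A. Averages of Tensor Products

Manners [9, Thm. 1.1.5] proved that, when the squares are independent, $|\mathbb E\prod_sf_s(Z_s)|$ is at most a fixed positive power of the Gowers norm $\|f_j\|_{U^2}$. This holds for every $\mathcal G$, every $j$, and all functions $f_s:\mathcal G\to\mathbb C$ bounded by one. Since $\|f_j\|_{U^2}^4=\sum_\chi|\widehat f_j(\chi)|^4\le\max_\chi|\widehat f_j(\chi)|^2$, there is $c_0=c_0(\mathcal C)>0$ with

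$$\Big|\mathbb E\prod_sf_s(Z_s)\Big|\le\max_\chi|\widehat f_j(\chi)|^{c_0}.\tag{8}$$

We extend this to operators, one family of which may be unbounded. Operator inequalities for the weaker notion of Cauchy–Schwarz complexity appear in [13].

**Lemma 6.** *There is $c_1=c_1(\mathcal C)>0$ with the following property. Let $W_s(z)$ be operators on finite-dimensional Hilbert spaces. Suppose that $\|W_s(z)\|\le1$ for $s\ge2$, that $\mathbb EW_1^\dagger W_1\le I$, and that $\mathbb EW_1W_1^\dagger\le I$. Then*

$$\Big\|\mathbb E\bigotimes_sW_s(Z_s)\Big\|\le\max_\chi\|\widehat W_1(\chi)\|^{c_1}.$$

*Proof.* We first treat scalars $W_s=f_s$, by the standard device of dual functions. Let $\delta=|\mathbb E\prod_sf_s(Z_s)|$. For $j\ge2$ define

$$\Delta_j(z)=\mathbb E\Big[\prod_{s\ne j}f_s(Z_s)\,\Big|\,Z_j=z\Big].$$

The vectors $g_1,g_j$ are linearly independent, so $Z_1$ is independent of $Z_j$ and $|\Delta_j|\le\mathbb E|f_1|\le1$. Replacing $f_j$ by $\overline{\Delta_j}$ turns the average into $\mathbb E|\Delta_j|^2\ge\delta^2$.

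Form $\Delta_1$ in the same way from this new tuple. It is bounded by one, and $\mathbb E|\Delta_1|^2\ge\delta^4$ by Cauchy–Schwarz. Thus the tuple containing $\overline{\Delta_1}$ and $\overline{\Delta_j}$ is bounded and has average at least $\delta^4$. By (8), $|\widehat{\Delta_j}(\chi)|\ge\delta^{4/c_0}$ for some $\chi$. This means that replacing $f_j$ by $\chi$ in the *original* tuple leaves an average of modulus at least $\delta^{4/c_0}$.

Do this for $j=2,\dots,n$. The final average is zero or a Fourier coefficient of $f_1$. The scalar case follows with $c_1=(c_0/4)^{n-1}$.

In general, let $W_s$ act in dimension $d_s$, and put $T=\mathbb E\bigotimes_sW_s(Z_s)$ and $\nu=\max_\chi\|\widehat W_1(\chi)\|$. For $l\ge1$ define

$$f_s(z_1,\dots,z_{2l})=d_s^{-1}\operatorname{tr}\big[W_s(z_1)^\dagger W_s(z_2)\cdots W_s(z_{2l-1})^\dagger W_s(z_{2l})\big].$$

Then $|f_s|\le1$ for $s\ge2$. Also $\mathbb E|f_1|^2\le1$, because multiplying by an independent factor $W_1$ or $W_1^\dagger$ does not increase the expected squared Hilbert–Schmidt norm. Every Fourier coefficient of $f_1$ is a normalized trace of a product of $2l$ operators of norm at most $\nu$. The scalar case over $\mathcal G^{2l}$ gives

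$$\|T\|^{2l}\le\operatorname{tr}(T^\dagger T)^l\le d_1\cdots d_n\,\nu^{2lc_1}.$$

Take roots and let $l\to\infty$. ∎

### B. The Entropy Inequality

We may assume that $j=1$ and that $h=H(A_1|E_2\cdots E_n)_\sigma$ is positive. Let $h_0=H(\rho)$, and fix $0<\eta<h/2$.

We pass to $N$ independent copies of the whole setting and keep the same letters. Thus $\mathcal G$ becomes $\mathcal G^N$, and all states become tensor powers, while $h$ and $h_0$ keep their one-copy values. Put $\kappa=2^{\eta N}$. Let $\tau$ be the marginal of $\Psi$ on $E_1$ and $\omega$ that of $\rho$ on $A_1$. Set $e=2^{H(\tau)}$ and $d=2^{H(\omega)}$.

*Step 1: Truncation.* Let $P_E$ project onto the eigenvalues of $\tau$ in $[1/(\kappa e),\kappa/e]$. Let $P_A$ project onto those of $\omega$ in $[1/(\kappa d),\kappa/d]$, so that $\operatorname{rank}P_A\le\kappa d$.

Let $\Gamma_{z,f}$ be Kraus operators of $\mathcal N_1^z$. Regard the operators $\Gamma_{z,f}\tau^{1/2}$ as vectors in Hilbert–Schmidt space, and put

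$$\Sigma=\mathbb E_z\sum_f|\Gamma_{z,f}\tau^{1/2}\rangle\langle\Gamma_{z,f}\tau^{1/2}|.$$

Since $\Psi$ is pure, $\Sigma$ has the same nonzero spectrum as $\sigma$, and its entropy is $Nh+\log e$. Let $\Pi$ project onto its eigenvalues that are at most $\kappa2^{-Nh}/e$. Define

$$L_{z,f}=P_A\Gamma_{z,f}P_E,\qquad M_{z,f}=P_A\,\Pi(\Gamma_{z,f}\tau^{1/2})\,\tau^{-1/2}P_E.$$

By the law of large numbers, each of the three projections has probability tending to one in $\Sigma$. Therefore, as $N\to\infty$,

$$\mathbb E\sum_f\|(L_{z,f}-\Gamma_{z,f})\tau^{1/2}\|_2^2\to0,\qquad\mathbb E\sum_f\|(M_{z,f}-\Gamma_{z,f})\tau^{1/2}\|_2^2\to0.\tag{9}$$

Clearly $\sum_fL_{z,f}^\dagger L_{z,f}\le I$. The bounds $\|\Pi\Sigma\Pi\|\le\kappa2^{-Nh}/e$ and $\tau^{-1}P_E\le\kappa eI$ give, for every operator $O$ from $E_1$ to $A_1$,

$$\mathbb E\sum_f|\operatorname{tr}M_{z,f}^\dagger O|^2\le\nu\|O\|_2^2,\qquad\nu:=\kappa^22^{-Nh}<1.\tag{10}$$

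From $\Pi\Sigma\Pi\le\Sigma$ we obtain, by a partial trace,

$$\mathbb E\sum_fM_{z,f}M_{z,f}^\dagger\le\kappa e\,P_A\omega P_A\le\kappa^2\frac ed\,P_A.\tag{11}$$

*Step 2: A large average.* Define an operator on $E_1\otimes A_1$ by

$$S_1(z)(x\otimes a)=\sum_fL_{z,f}^\dagger a\otimes M_{z,f}x.$$

For $s\ge2$, define $S_s(z)$ in the same way, with the Kraus operators of $\mathcal N_s^z$ in place of both $L$ and $M$. This is a swap conjugated by a Stinespring isometry, so $\|S_s(z)\|\le1$.

Consider the operator $\rho'=\langle\Psi|\,\mathbb E\bigotimes_sS_s(Z_s)\,|\Psi\rangle$ on $A$. It is the Kraus expansion of $\rho$, with $\Gamma$ replaced by $M$ on the left and by $L$ on the right. By (9) and Cauchy–Schwarz, $\|\rho'-\rho\|_1\to0$.

Let $P$ project onto the eigenvalues of $\rho$ that are at least $2^{-Nh_0}/\kappa$. Then $\operatorname{tr}P\rho\to1$ and $\operatorname{tr}\rho^{-1}P\le\kappa^22^{2Nh_0}$. For large $N$,

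$$\tfrac14\le|\operatorname{tr}P\rho'|^2\le\operatorname{tr}(\rho^{-1}P)\operatorname{tr}(\rho\,\rho'^\dagger\rho').$$

Take a second copy of $\Psi$ on systems $E_s'$. Let $S_s'$ act on $E_s'\otimes A_s$ as $S_s$ does on $E_s\otimes A_s$, and put

$$W_s(z,z')=S_s'(z')^\dagger S_s(z).$$

Let $Z'$ be an independent copy of $Z$, so that $(Z,Z')$ is a uniform codeword over $\mathcal G^2$. For a family $V(z,z')$ of operators on $E_1E_1'A_1$, write

$$\Lambda(V)=\operatorname{tr}\Big[(\Psi\otimes\Psi\otimes\rho)\ \mathbb E\Big(V(Z_1,Z_1')\otimes\bigotimes_{s\ge2}W_s(Z_s,Z_s')\Big)\Big].$$

We have shown that

$$\Lambda(W_1)=\operatorname{tr}(\rho\,\rho'^\dagger\rho')\ge\frac{2^{-2Nh_0}}{4\kappa^2}.\tag{12}$$

*Step 3: Fourier coefficients.* Fix $\chi$. For $a$ in an orthonormal basis of $A_1$, let

$$O_a=(I\otimes\langle a|)\widehat S_1(\chi):E_1\otimes A_1\to E_1.$$

By duality, (10) says that $\|\mathbb E\sum_fM_{z,f}^\dagger\otimes v_{z,f}\|_2^2\le\nu\,\mathbb E\sum_f\|v_{z,f}\|^2$ for all vectors $v_{z,f}$. Hence, for $x\in E_1$,

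$$\sum_a\|O_a^\dagger x\|^2=\Big\|\mathbb E\sum_fM_{z,f}^\dagger\otimes\overline{\chi(z)}L_{z,f}x\Big\|_2^2\le\nu\|x\|^2.$$

Thus $\sum_aO_aO_a^\dagger\le\nu I$. Every Fourier coefficient of $W_1$ has the form $\sum_aO_a'^\dagger\otimes O_a$, where the $O_a'$ come in the same way from $S_1'$ and a second character. For unit vectors $x,y$, Cauchy–Schwarz gives

$$\Big|\Big\langle y,\sum_a(O_a'^\dagger\otimes O_a)x\Big\rangle\Big|=\Big|\sum_a\big\langle(I\otimes O_a^\dagger)y,(O_a'^\dagger\otimes I)x\big\rangle\Big|\le\nu.$$

So all Fourier coefficients of $W_1$ have norm at most $\nu$.

*Step 4: The second moment.* For fixed $z$, the Gram matrix $(\operatorname{tr}L_{z,f}^\dagger L_{z,f'})_{f,f'}$ has norm at most $\kappa d$. Indeed, a combination of the $L_{z,f}$ with a unit coefficient vector has operator norm at most one and rank at most $\kappa d$. By (11),

$$\Theta:=\operatorname{tr}_{E_1}\mathbb ES_1S_1^\dagger=\mathbb E\sum_{f,f'}\operatorname{tr}(L_{z,f}^\dagger L_{z,f'})\,M_{z,f}M_{z,f'}^\dagger\le\kappa^3e\,P_A.$$

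Since $z$ and $z'$ are independent,

$$\mathbb E\|W_1\|_2^2=\operatorname{tr}\Theta^2\le\kappa^7e^2d.\tag{13}$$

*Step 5: Conclusion.* Let $P_0=P_E\otimes P_E\otimes P_A$ and $\varrho=\tau\otimes\tau\otimes\omega$. Then

$$W_1=P_0W_1P_0,\qquad P_0\varrho P_0\le\frac{\kappa^3}{e^2d}\,I.\tag{14}$$

Put $\lambda=\nu^{-c_1}\ge1$. Let $U$ and $U'$ project onto the eigenvalues above $\lambda$ of $\mathbb EW_1^\dagger W_1$ and $\mathbb EW_1W_1^\dagger$, respectively. Both lie below $P_0$, and by (13) both have rank at most $\kappa^7e^2d/\lambda$. Decompose

$$W_1=\widetilde W+W_1U+U'W_1(I-U),\qquad\widetilde W=(I-U')W_1(I-U).$$

The operators $W_s$ with $s\ge2$ are contractions, so Cauchy–Schwarz gives

$$|\Lambda(VV')|^2\le\mathbb E\operatorname{tr}(\varrho VV^\dagger)\cdot\mathbb E\operatorname{tr}(\varrho V'^\dagger V').$$

By (13) and (14), each of the last two terms of the decomposition therefore contributes at most $\kappa^{10}/\sqrt\lambda$ in modulus to $\Lambda(W_1)$.

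The family $\widetilde W/\sqrt\lambda$ satisfies the hypotheses of Lemma 6. By Step 3, its Fourier coefficients have norm at most $\nu$. Hence $|\Lambda(\widetilde W)|\le\sqrt\lambda\,\nu^{c_1}$. Combining these bounds with (12), we get

$$\frac{2^{-2Nh_0}}{4\kappa^2}\le3\kappa^{10}\nu^{c_1/2}=3\kappa^{10+c_1}2^{-Nc_1h/2}.$$

Take logarithms, divide by $N$, and let first $N\to\infty$ and then $\eta\to0$. This gives $h_0\ge c_1h/4$, which proves Theorem 2 with $c=c_1/4$. ∎
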